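# A SHORT PROOF OF WEIGHTED UNIFORM CONSISTENCY FOR KERNEL DENSITY ESTIMATORS

Claude

*Autonomous unpublished manuscript*

Let $f_n$ be a kernel estimator of a density $f$ on $\mathbf R^d$, and let $\Psi$ be a weight such that $\Psi f^\beta$ is bounded for some $\beta<1/2$. Giné, Koltchinskii and Zinn characterized the stochastic boundedness and the a.s. convergence of $\|\Psi(f_n-Ef_n)\|_\infty$ under the classical norming. We give a short proof of their results, exact constants included, in which the only exponential bounds quoted are those of Bernstein and Kolmogorov for real random variables. The proof needs fewer hypotheses and strengthens their approximation in probability to an a.s. asymptotic equivalence. It also covers larger normings.

**1. Introduction.** The density estimator of Rosenblatt (1956) and Parzen (1962) is

$$(1.1)\qquad f_n(t)=\frac1{nh_n^d}\sum_{i=1}^nK\Big(\frac{X_i-t}{h_n}\Big),$$

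where $X,X_1,X_2,\dots$ are i.i.d. with density $f$, $K$ is a kernel and $h_n\to0$. Stute (1984) found the exact size of its fluctuations on a cube $J$ where $f$ is continuous and positive:

$$(1.2)\qquad \lim_{n\to\infty}\sqrt{\frac{nh_n^d}{2|\log h_n^d|}}\,\sup_{t\in J}\frac{|f_n(t)-Ef_n(t)|}{\sqrt{f(t)}}=\|K\|_2\qquad\text{a.s.}$$

Einmahl and Mason (2000) recast such laws in terms of general empirical processes. Deheuvels (2000) and Giné and Guillou (2002) treated the unweighted supremum over the whole space.

Giné, Koltchinskii and Zinn (2004), henceforth GKZ, allowed an unbounded weight $\Psi$. Their main result (their Theorem 2.1) says that the normalized weighted supremum is stochastically bounded exactly when $\Psi(X)$ satisfies a tail condition. In that case it is close in probability to the larger of two quantities: a constant of the kind in (1.2), and the contribution of a single extreme observation. Their Theorem 2.7 is the corresponding a.s. integral test.

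The proofs in GKZ take a weighted form of (1.2) as given and divide the rest of the space into three further regions, two of which are divided again. They use a moment bound for empirical processes, binomial tail estimates, and the inequalities of Montgomery-Smith, Lévy and Talagrand. Dony and Einmahl (2006) used a similar method to obtain the boundedness statements uniformly in the bandwidth, without exact constants. Giné, Koltchinskii and Sakhanenko (2004) found finer limit laws for $d=1$ by Gaussian approximation.

The proof given here cuts the range of $\Psi$ at one level, the norming constant divided by $(\log n)^2$. Below this level, an elementary deviation bound that adapts to the local size of $f$ (Lemma 2.2) reduces everything to Stute's law. The same bound yields a short proof of that law (Proposition 2.3), so we do not need to quote it. Above the level, each window eventually contains at most one observation, and the supremum can be read off. Necessity of the tail conditions follows from one pathwise inequality, which holds because $K\ge0$.

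Several ingredients are borrowed. Lemma 2.2 is a relative deviation inequality of Vapnik–Červonenkis type; see Haussler (1992) and Pollard (1995). Portier (2026) proves such inequalities by Jensen's inequality and symmetrization, and derives location-adaptive bounds for $f_n$. Our proof of the lemma is of the same kind, with an offset in the exponent as in Liang, Rakhlin and Sridharan (2015). Approximation on a lattice is the usual route to (1.2). For the lower bound we replace Poissonization by negative dependence [Mallows (1968), Joag-Dev and Proschan (1983)]. Dropping the centering in the tails, evaluating $f_n$ next to an extreme observation and counting the neighbors of such an observation are all ideas from GKZ. The simplification is that Lemma 2.2 remains effective up to the level at which observations become isolated, so no intermediate region is left.

Section 2 proves Theorems 2.1 and 2.7 of GKZ in full. Section 3 obtains their results on large normings for $\beta<1$, and shows that these fail for $\beta=1$.

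*Assumptions and notation.* Let $|x|$ be the maximum norm on $\mathbf R^d$, $P$ the law of $X$ and $B_f=\{f>0\}$. Put $K_{t,h}(x)=K((x-t)/h)$ and $\kappa=\sup K$. The *window* of $t$ is the cube $t+[-h_n/2,h_n/2]^d$.

(K) $K\ge0$ is bounded, Borel, not identically zero, and vanishes off $[-1/2,1/2]^d$. There are $A,v<\infty$ such that, for every probability measure $Q$ and every $\varepsilon\in(0,1)$, the class $\mathcal K=\{K_{t,h}:t\in\mathbf R^d,\ h>0\}$ is covered by at most $(A/\varepsilon)^v$ balls of radius $\kappa\varepsilon$ in $L_2(Q)$.

GKZ impose an algebraic condition on $K$ whose purpose is to guarantee this covering bound; see Nolan and Pollard (1987) and Dudley (1999), Section 4.2. We keep their labels for the other conditions.

(D.a) $f$ is bounded and tends to $0$ at infinity, $B_f$ is open, and $f$ is continuous on $B_f$.

(D.b) For each $\delta>0$ there are $c,h_0>0$ such that $f(y)\le cf(x)^{1-\delta}$ whenever $x\in B_f$ and $|x-y|\le h_0$.

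(D.c) For each $r>0$, $f(y)/f(x)\to1$ as $h\to0$, uniformly over $x,y\in B_f$ with $|x-y|\le h$ and $f(x)\ge h^r$.

(W.a) $\Psi$ is positive and continuous on $B_f$.

(W.c) For each $r>0$, $\Psi(y)/\Psi(x)\to1$ as $h\to0$, uniformly over $x,y\in B_f$ with $|x-y|\le h$ and $\Psi(x)\le h^{-r}$.

(WD.a)$_\beta$ $\Psi f^\beta$ is bounded on $B_f$.

(H1) As $u\to\infty$, $h_u$ decreases to $0$ and $uh_u^d$ increases to $\infty$.

(H2) $h_u^d$ is regularly varying with exponent $-\alpha$, where $0<\alpha<1$.

These are the *standing hypotheses*. GKZ also assume a lower bound in (D.b) and two further conditions, (W.b) and (WD.b). We do not need them.

For a bounded function $g$, write

$$S_{m,n}(g)=\sum_{m<i\le n}(g(X_i)-Pg),\qquad S_n=S_{0,n},\qquad Z_n(t)=S_n(K_{t,h_n}).$$

Thus $Z_n=nh_n^d(f_n-Ef_n)$. Set

$$T_n=\sup_{t\in B_f}\Psi(t)|Z_n(t)|,\qquad M_n=\max_{i\le n}\Psi(X_i),\qquad \sigma=\|K\|_2\sup_{B_f}\Psi\sqrt f,$$

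$$\lambda_u=\sqrt{uh_u^d|\log h_u|},\qquad a_u=\sqrt{2uh_u^d|\log h_u^d|}=\sqrt{2d}\,\lambda_u .$$

The statistic studied by GKZ is then

$$\frac{T_n}{a_n}=\sqrt{\frac{nh_n^d}{2|\log h_n^d|}}\,\sup_{t\in B_f}\Psi(t)|f_n(t)-Ef_n(t)|.$$

The function $a_u$ is eventually increasing and is regularly varying with exponent $(1-\alpha)/2$. Also, $a_n^2\asymp nh_n^d\log n$.

All statements concern large $n$. In particular, $V_n\ge0$ is stochastically bounded if $\limsup_n\Pr\{V_n>L\}\to0$ as $L\to\infty$. Our suprema are taken over Euclidean parameters of jointly Borel functions, so they are universally measurable. The letter $C$ denotes constants that do not depend on $n$, on $t$, or on the small parameters $\varepsilon$ and $\rho$ used below.

We quote two classical inequalities. Let $\xi_1,\dots,\xi_n$ be independent and centered, with $|\xi_i|\le\kappa$ and $s^2=\sum E\xi_i^2$. Bernstein's inequality [Boucheron, Lugosi and Massart (2013), Theorem 2.10] gives

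$$(1.3)\qquad \Pr\Big\{\Big|\sum\xi_i\Big|>s\sqrt{2x}+\kappa x\Big\}\le2e^{-x},\qquad x>0.$$

Kolmogorov's converse inequality [Stout (1974), Theorem 5.2.2] states that for each $\rho>0$ there are $y_0,\gamma>0$, depending only on $\rho$, such that

$$(1.4)\qquad \Pr\Big\{\sum\xi_i>ys\Big\}\ge e^{-(1+\rho)y^2/2}\qquad\text{whenever } y_0\le y\le\gamma s/\kappa .$$

**2. The classical norming.** The following is Theorem 2.1 of GKZ, with the additional conclusion (2.2).

THEOREM 2.1. *Let the standing hypotheses hold with $0<\beta<1/2$, and suppose that $B_f=\mathbf R^d$ or $K(0)=\kappa$. Then $T_n/\lambda_n$ is stochastically bounded if and only if*

$$(2.1)\qquad \limsup_{u\to\infty}\,u\Pr\{\Psi(X)>\lambda_u\}<\infty .$$

*If (2.1) holds, then*

$$(2.2)\qquad \frac{T_n}{(\kappa M_n)\vee(\sigma a_n)}\to1\qquad\text{a.s.}$$

*and*

$$(2.3)\qquad \frac{T_n}{a_n}-\Big(\frac{\kappa M_n}{a_n}\vee\sigma\Big)\to0\qquad\text{in probability.}$$

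We first prove two facts that do not involve the weight.

LEMMA 2.2. *There is a constant $C$ such that, almost surely, for all large $n$,*

$$|S_{m,n}(g)|\le C\sqrt{(n-m)P|g|\log n}+C\log n$$

*simultaneously for all $0\le m<n$ and all $g=g_1-g_2$ with $g_1,g_2\in\mathcal K\cup\{0\}$.*

PROOF. Since $g=(g_1-g_2)^+-(g_2-g_1)^+$, it is enough to treat the class $\mathcal G$ of $[0,1]$-valued functions $(g_1-g_2)^+/\kappa$. By (K), there is $w$ such that, for all $Q$ and $n\ge2$, $\mathcal G$ has a $(1/n)$-net in $L_1(Q)$ consisting of at most $n^w$ functions with values in $[0,1]$.

For $|\theta|\le1$, put $\phi(x,y)=\theta(x-y)-\theta^2(x+y)/2$. If $x,y\in[0,1]$, then $(x-y)^2\le x+y$, and so

$$(2.4)\qquad \tfrac12\big(e^{\phi(x,y)}+e^{\phi(y,x)}\big)=\cosh(\theta(x-y))\,e^{-\theta^2(x+y)/2}\le1 .$$

Let $\{X_i'\}$ be an independent copy of $\{X_i\}$. As $\phi$ is linear, Jensen's inequality gives

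$$E\sup_{g\in\mathcal G}\exp\sum_{m<i\le n}\phi(g(X_i),Pg)\le E\sup_{g\in\mathcal G}\exp\sum_{m<i\le n}\phi(g(X_i),g(X_i'))\le e^3n^w .$$

To see the last bound, condition on the unordered pairs $\{X_i,X_i'\}$ and take the net for the empirical measure of these $2(n-m)$ points. Replacing $g$ by a nearest element of the net changes the exponent by at most $3$. The pairs are ordered independently and uniformly, so by (2.4) each element of the net contributes at most $1$.

Apply Markov's inequality at level $n^{w+4}$, and take a union over $m<n$ and $\theta=\pm1/j$, $1\le j\le n$. Outside an event of probability $2e^3n^{-2}$, for all such $m,j$ and all $g\in\mathcal G$,

$$\frac{|S_{m,n}(g)|}{j}\le\frac{|S_{m,n}(g)|+2(n-m)Pg}{2j^2}+(w+4)\log n .$$

Hence $|S_{m,n}(g)|\le2(n-m)Pg/j+2j(w+4)\log n$. Take $j=1+\lfloor\sqrt{(n-m)Pg/\log n}\rfloor$ and use the Borel–Cantelli lemma. $\square$

Next is the form of Stute's law that we need.

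PROPOSITION 2.3. (a) *For each $\varepsilon>0$,*

$$\limsup_{n\to\infty}\ \sup_{t:\,f(t)\ge\varepsilon}\frac{|Z_n(t)|}{a_n\sqrt{f(t)}}\le\|K\|_2\qquad\text{a.s.}$$

(b) *For each open cube $U$ with $c:=\inf_Uf>0$,*

$$\liminf_{n\to\infty}\ \sup_{t\in U}\frac{Z_n(t)}{a_n}\ge\|K\|_2\sqrt c\qquad\text{a.s.}$$

PROOF. Fix $0<\rho<1/2$.

(a) Let $m$ be the largest integer of the form $\lfloor e^{\sqrt k}\rfloor$ not exceeding $n$. Then $m/n$, $h_m/h_n$ and $a_m/a_n$ tend to $1$, and every negative power of $\lfloor e^{\sqrt k}\rfloor$ is summable in $k$. Given $t$ with $f(t)\ge\varepsilon$, let $s$ be a nearest point of $\rho h_m\mathbf Z^d$ and put $g=K_{s,h_m}$. Then

$$(2.5)\qquad Z_n(t)=S_m(g)+S_{m,n}(g)+S_n(K_{t,h_n}-g).$$

The set $\{f\ge\varepsilon\}$ is bounded, so only $O(h_m^{-d})$ functions $g$ occur. Apply (1.3) to each of them with $x=(1+\rho)|\log h_m^d|$. The exceptional probabilities add up to $O(h_m^{d\rho})$, which is summable in $k$. Since $g$ vanishes beyond distance $h_m$ from $t$, (D.c) gives $Pg^2\le(1+o(1))h_m^d\|K\|_2^2f(t)$. Therefore, a.s. and uniformly in $t$,

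$$|S_m(g)|\le\big(\sqrt{1+\rho}\,\|K\|_2\sqrt{f(t)}+o(1)\big)a_n .$$

The second term of (2.5) is $o(a_n)$ by Lemma 2.2, because $n-m=o(n)$ and $Pg\le Ch_m^d$. For the third term, a change of variables gives $P|K_{t,h_n}-g|\le\|f\|_\infty h_m^d\,\omega(\rho)$ for large $n$, where

$$\omega(\rho)=\sup_{|z|\le\rho,\ |r-1|\le\rho}\int|K_{z,r}(x)-K(x)|\,dx .$$

By Lemma 2.2, this term is at most $(C\sqrt{\omega(\rho)}+o(1))a_n$ in absolute value. Translations and dilations are continuous in $L_1$, so $\omega(\rho)\to0$ as $\rho\to0$. This proves (a).

(b) Write $h=h_n$. Choose $N\asymp h^{-d}$ points $t_1,\dots,t_N$ whose windows are disjoint subsets of $U$. Then

$$s_j^2:=\operatorname{Var}Z_n(t_j)\ge nh^d\big(c\|K\|_2^2-Ch^d\big).$$

Let $y=\sqrt{2(1-\rho)|\log h^d|}$ and $A_j=\{Z_n(t_j)\le ys_j\}$. Since $y\to\infty$ and $y/\min_js_j\to0$, (1.4) gives $\Pr(A_j)\le1-h^{d(1-\rho^2)}$ for large $n$ and all $j$.

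Let $J$ be the number of observations in the window of $t_1$, and put $A'=A_2\cap\dots\cap A_N$. Given $J$, the observations inside and outside this window form independent samples of sizes $J$ and $n-J$ from the two conditional laws. So $A_1$ and $A'$ are conditionally independent. As $K\ge0$, $\Pr(A_1\mid J)$ is nonincreasing in $J$ and $\Pr(A'\mid J)$ is nondecreasing. Their covariance is thus at most $0$, that is, $\Pr(A_1\cap A')\le\Pr(A_1)\Pr(A')$. By induction,

$$\Pr(A_1\cap\dots\cap A_N)\le\exp\big(-Nh^{d(1-\rho^2)}\big),$$

which is summable in $n$. Hence, a.s. for large $n$,

$$\sup_UZ_n\ge y\min_js_j\ge\big(\|K\|_2\sqrt{(1-\rho)c}-o(1)\big)a_n .$$

Let $\rho\to0$. $\square$

We also record the standard facts about maxima.

LEMMA 2.4. *Let $c_u$ be eventually nondecreasing and regularly varying with exponent $\eta>0$.*

(a) *$M_n/c_n$ is stochastically bounded if and only if $\limsup_uu\Pr\{\Psi(X)>c_u\}<\infty$.*

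(b) *If $\int_1^\infty\Pr\{\Psi(X)>c_u\}\,du<\infty$, then $M_n/c_n\to0$ a.s. Otherwise, $\limsup_nM_n/c_n=\infty$ a.s.*

PROOF. Since $c_{\gamma u}/c_u\to\gamma^\eta$ for each $\gamma>0$, neither condition changes when $c_u$ is multiplied by a constant $L>0$. For the same reason, if the lim sup in (a) is finite, then $p_n=\Pr\{\Psi(X)>Lc_n\}$ satisfies $\limsup_nnp_n\to0$ as $L\to\infty$. Now (a) follows from $1-e^{-np_n}\le\Pr\{M_n>Lc_n\}\le np_n$. The two Borel–Cantelli lemmas give (b) with $\Psi(X_n)$ in place of $M_n$, and this suffices because $c_n\uparrow\infty$. $\square$

PROOF OF THEOREM 2.1. Note that $0<\sigma<\infty$. Let $\eta=(1-\alpha)/2$ be the exponent of $a_u$, and choose $\delta>0$ so that $q:=(1-\delta)/\beta>2$. By (D.b) and (WD.a)$_\beta$, for small $h$ and all $t\in B_f$,

$$(2.6)\qquad \kappa^{-1}PK_{t,h}\le\Pr\{|X-t|\le h\}\le Ch^df(t)^{1-\delta}\le Ch^d\Psi(t)^{-q}.$$

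Set

$$b_n=\frac{a_n}{(\log n)^2},\qquad \pi_n=nh_n^d\,b_n^{-q}=n^{1-\alpha-q\eta+o(1)} .$$

Since $q\eta>1-\alpha$, $\pi_n$ is bounded by a negative power of $n$. Let $T_n'$ be the supremum of $\Psi|Z_n|$ over $\{\Psi\le b_n\}$.

*Step 1: The region $\Psi\le b_n$.* We show that

$$(2.7)\qquad \limsup_n T_n'/a_n\le\sigma\le\liminf_nT_n/a_n\qquad\text{a.s.}$$

If $f(t)<\varepsilon$ and $\Psi(t)\le b_n$, then Lemma 2.2 and (2.6) give

$$\Psi(t)|Z_n(t)|\le C\Psi(t)f(t)^{(1-\delta)/2}a_n+Cb_n\log n\le\big(C\varepsilon^{(1-\delta)/2-\beta}+o(1)\big)a_n .$$

The exponent of $\varepsilon$ is positive, so we can fix $\varepsilon$ for which this is eventually below $\sigma a_n$. Proposition 2.3(a) covers the set $\{f\ge\varepsilon\}$, and the first inequality follows. For the second, apply Proposition 2.3(b) to the cubes in $B_f$ with rational vertices, and use the continuity of $f$ and $\Psi$.

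*Step 2: A pathwise lower bound.* Where $\Psi(t)>b_n$, the centering is negligible. Indeed, by (2.6) and $q>1$, for large $n$,

$$(2.8)\qquad \Psi(t)\,nPK_{t,h_n}\le Cnh_n^d\Psi(t)^{1-q}\le C\pi_nb_n\le\kappa b_n .$$

Also, $a_n^2\le h_n^{-r}$ for some $r$ and all large $n$. So (W.c) gives

$$(2.9)\qquad \Psi(y)/\Psi(x)\to1\quad\text{uniformly over }x,y\in B_f\text{ with }|x-y|\le h_n,\ \Psi(x)\le a_n^2 .$$

Choose $\tau_n\in[-1/2,1/2]^d$ with $K(\tau_n)\to\kappa$, taking $\tau_n=0$ if $K(0)=\kappa$. Let $X_i$ attain $M_n$ and put $t=X_i-h_n\tau_n$. By hypothesis, $t\in B_f$ a.s. We have

$$T_n\ge K(\tau_n)\Psi(t)-\kappa b_n .$$

This is trivial if $\Psi(t)\le b_n$, and otherwise follows from (2.8) and $K\ge0$. By (2.9) with $x=t$, either $\Psi(t)>a_n^2$ or $\Psi(t)=(1+o(1))M_n$. Therefore

$$(2.10)\qquad T_n\ge(\kappa-o(1))\,(M_n\wedge a_n^2)-\kappa b_n\qquad\text{a.s.},$$

where the $o(1)$ is nonrandom. No tail condition has been used so far.

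*Step 3: The region $\Psi>b_n$.* Assume (2.1). Then $\Pr\{\Psi(X)>x\}\le x^{-1/\eta+o(1)}$ as $x\to\infty$. For $m=2^k$, let $E_m$ be the event that $M_{2m}>a_m^2$, or that there are distinct $i,j\le2m$ with $\Psi(X_i)>b_m/4$ and $|X_i-X_j|\le h_m$. Conditioning on $X_i$ and using (2.6), we get

$$\Pr(E_m)\le2m\Pr\{\Psi(X)>a_m^2\}+Cm\pi_m\Pr\{\Psi(X)>b_m/4\}\le m^{-1+o(1)}+m^{o(1)}\pi_m ,$$

which is summable in $k$. For large $m$ and $m\le n\le2m$, we have $h_n\le h_m$, $a_n\ge a_m$ and $b_n\ge b_m/2$. Hence, a.s. for large $n$, $M_n\le a_n^2$ and every $X_i$, $i\le n$, with $\Psi(X_i)>b_n/2$ is farther than $h_n$ from the other $n-1$ observations.

Now let $\Psi(t)>b_n$. If the window of $t$ contains some $X_i$, then (2.9) with $x=X_i$ gives $\Psi(t)=(1+o(1))\Psi(X_i)$. So $\Psi(X_i)>b_n/2$, and the window contains no other observation. Whether or not the window is empty, it follows that

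$$\Psi(t)\sum_{i\le n}K_{t,h_n}(X_i)\le(\kappa+o(1))M_n .$$

The quantity $\Psi(t)Z_n(t)$ is the difference between this nonnegative term and the one bounded in (2.8). Thus, a.s. for large $n$,

$$(2.11)\qquad M_n\le a_n^2\qquad\text{and}\qquad T_n\le T_n'\vee\big((\kappa+o(1))M_n\big)\vee(\kappa b_n).$$

*Conclusion.* If $T_n/\lambda_n$ is stochastically bounded, then so is $(M_n/a_n)\wedge a_n$ by (2.10), and hence so is $M_n/\lambda_n$. Lemma 2.4(a) gives (2.1).

Conversely, assume (2.1). Since $b_n=o(a_n)$, (2.7), (2.10) and (2.11) together give (2.2). By Lemma 2.4(a), $M_n/a_n$ is stochastically bounded. So (2.2) implies both (2.3) and the stochastic boundedness of $T_n/\lambda_n$. $\square$

The integral test, Theorem 2.7 of GKZ, requires no further estimates.

THEOREM 2.5. *Under the hypotheses of Theorem 2.1, if*

$$\int_1^\infty\Pr\{\Psi(X)>\lambda_u\}\,du<\infty,$$

*then $T_n/a_n\to\sigma$ a.s. If the integral diverges, then $\limsup_nT_n/a_n=\infty$ a.s.*

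PROOF. In the first case, $M_n/a_n\to0$ a.s. by Lemma 2.4(b). Then (2.1) holds by Lemma 2.4(a), and (2.2) applies. In the second case, combine Lemma 2.4(b) with (2.10). $\square$

**3. Larger normings.** When the norming grows faster than $\lambda_n$, the region $\Psi\le b_n$ contributes nothing and Proposition 2.3 is not needed. The next result contains Theorems 3.1 and 3.4 of GKZ for $\beta<1$, since their assumption that $c_u/u^\beta$ is bounded away from zero forces $\eta\ge\beta$.

THEOREM 3.1. *Let the standing hypotheses hold with $0<\beta<1$, and suppose that $B_f=\mathbf R^d$ or $K(0)=\kappa$. Let $c_u$ be nondecreasing and regularly varying with exponent $\eta>\beta(1-\alpha)$, and let $c_u/\lambda_u\to\infty$. Then $T_n/c_n$ is stochastically bounded if and only if*

$$(3.1)\qquad \limsup_{u\to\infty}\,u\Pr\{\Psi(X)>c_u\}<\infty,$$

*and in that case $(T_n-\kappa M_n)/c_n\to0$ in probability. Moreover, $T_n/c_n\to0$ a.s. if $\int_1^\infty\Pr\{\Psi(X)>c_u\}\,du<\infty$, and $\limsup_nT_n/c_n=\infty$ a.s. otherwise.*

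PROOF. Choose $\delta>0$ so that $q=(1-\delta)/\beta$ satisfies $q>1$ and $q\eta>1-\alpha$. Put $b_n=c_n/(\log n)^2$, and define $\pi_n$ and $T_n'$ as before. Steps 2 and 3 used only these two inequalities for $q$, together with the monotonicity of the norming and its regular variation with exponent $\eta$. So, with $c_n$ in place of $a_n$, (2.10) holds, and (2.11) holds under (3.1).

If $\Psi(t)\le b_n$, then (2.6) and the boundedness of $f$ give

$$\Psi(t)^2\,nPK_{t,h_n}\le Cnh_n^d\big(\Psi(t)^2\wedge\Psi(t)^{2-q}\big)\le C(nh_n^d+\pi_nb_n^2).$$

By Lemma 2.2, $T_n'\le C(a_n+b_n\log n)=o(c_n)$ a.s. Hence (3.1) implies

$$T_n=(\kappa+o(1))M_n+o(c_n)\qquad\text{a.s.}$$

All the assertions follow from this, (2.10) and Lemma 2.4, as in Section 2. $\square$

REMARK 3.2. Theorems 3.1 and 3.4 of GKZ are also stated for $\beta=1$, but they fail there. Let $f$ be the standard normal density on $\mathbf R$, and take $\Psi=1/f$, $K=I_{[-1/2,1/2]}$, $h_u=u^{-1/2}$ and $c_u=u^2$. All their hypotheses hold. Since $\Pr\{\Psi(X)>x\}=o(1/x)$, (3.1) holds and the integral converges. But for $t>\max_{i\le n}X_i+h_n$,

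$$\Psi(t)|Z_n(t)|=n\int_{-h_n/2}^{h_n/2}e^{-ty-y^2/2}\,dy,$$

which tends to infinity with $t$. Thus $T_n=\infty$ for every $n$.
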